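\documentclass[conference, 10pt]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rnon}{\mathbb{R}_{\geq 0}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\LTL}[1]{\ensuremath{\mathrm{LTL}(#1)}}
\newcommand{\LTLB}[1]{\ensuremath{\mathrm{LTL}_{\mathrm{B}}(#1)}}
\newcommand{\reach}[1]{\rightarrow_{#1}}

\begin{document}

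\title{A short proof of the complexity landscape of LTL for
  constant-rate multi-mode systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  A constant-rate multi-mode system (MMS) moves a point of $\R^d$ by
  switching freely among finitely many velocities. Blondin, Offtermatt
  and Sansfa\c{c}on-Buchanan classified the syntactic fragments of
  linear temporal logic (LTL) over MMS, with bounded polyhedra as
  atoms: model checking is always P-complete, NP-complete or
  undecidable. We give a short, self-contained proof of their
  classification. It uses no automata, and it treats all infinite
  behavior by one limit argument. As this argument never needs
  boundedness, the classification also holds for unbounded polyhedra,
  a case that they left open.
\end{abstract}

\section{Introduction}

In a constant-rate multi-mode system (MMS), a scheduler steers finitely
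many real variables by repeatedly picking a mode and a duration. Each
mode is a constant velocity. Alur, Trivedi and Wojtczak~\cite{ATW12}
proposed the model, and used linear programming to decide whether the
variables can be kept in a convex safety set, either forever or until a
target is met. Krishna et al.~\cite{KKSTT17} showed that reachability
becomes undecidable for non-convex safety sets.

Blondin, Offtermatt and Sansfa\c{c}on-Buchanan~\cite{BOS23} placed these
problems in a linear temporal logic (LTL) whose atoms are polyhedra,
called \emph{zones}. For bounded zones, they determined the complexity
of all 56 fragments obtained by selecting operators, one at least being
temporal. Their upper bounds take two long steps. First, executions are
abstracted by words, and formulas are flattened, translated into
B\"uchi automata and split into so-called linear formulas. Second,
linear formulas are encoded in a tractable fragment of arithmetic. For
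the infinite part of an execution, this involves a product construction
that reduces many recurring zones to two, two applications of Farkas'
lemma, and a separate analysis for the case without recurring zones.

\paragraph*{Contribution}

We reprove the classification without these tools. Our main idea is to
record the time spent in each mode, rather than the position. An
execution then becomes a monotone staircase in $\Rnon^n$, so it has a
\emph{limit} in $[0,\infty]^n$. Every zone that it visits at arbitrarily
late times contains a ray with that limit. Conversely, such rays and one
finite piece of the staircase suffice to rebuild an infinite execution.

We rely on five textbook facts: the tractability of linear programming,
the Minkowski--Weyl theorem, and the hardness of circuit evaluation, of
Hamiltonian path and of halting for two-counter machines. Everything
else is proved here.

\paragraph*{Results}

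Let \LTL{X} be the set of formulas whose operators lie in $X$, and let
\LTLB{X} be its restriction to bounded zones.

\begin{theorem}\label{thm:main}
  Let $X \subseteq \{\U, \F, \G, \land, \lor, \neg\}$ contain a temporal
  operator. For both \LTLB{X} and \LTL{X}, model checking is
  \begin{enumerate}
  \item P-complete if $X$ is a subset of $\{\F, \G, \neg\}$, of
    $\{\F, \lor\}$ or of $\{\G, \land\}$;
  \item NP-complete if $X$ is $\{\F, \land\}$, $\{\F, \G, \land\}$ or
    $\{\F, \land, \lor\}$;
  \item undecidable otherwise.
  \end{enumerate}
\end{theorem}

For \LTLB{X}, this is the main result of~\cite{BOS23}. That paper allows
unbounded zones in some cases, and leaves their full treatment to future
work. We prove every upper bound for arbitrary zones and every lower
bound for bounded ones. The proof has three parts.

\paragraph*{I)}

We read a formula of \LTL{\F, \G, \land} directly on its syntax tree.
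Once the order in which its eventualities are met is guessed, it becomes
a list of checkpoints, safety zones and recurring zones, which we call
an \emph{itinerary}. The limit argument shows that itineraries can be
checked in polynomial time. Itineraries subsume the linear formulas
of~\cite{BOS23}, so we also recover the polynomial bound given there for
those formulas, without its assumption that recurring zones be bounded.

\paragraph*{II)}

We obtain strong NP-hardness from Hamiltonian path. There is one mode
per edge and one zone per vertex, and no gadget.

\paragraph*{III)}

We obtain undecidability by drawing the control graph of a counter
machine on the edges of a simplex. The same MMS serves for \LTLB{\U} and
for \LTLB{\G, \lor}.

\paragraph*{Further related work}

Several ingredients have earlier sources. We keep from~\cite{BOS23} the
overall strategy of guessing a linear shape and then solving
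constraints. The idea of guessing witnesses for eventualities goes back
to Sistla and Clarke~\cite{SC85}, and guessing a sequence of phases
before solving a linear program appears in~\cite{KMT14}.
Lemma~\ref{lem:systems} is a special case of a result of Blondin and
Haase~\cite{BH17}. Proposition~\ref{prop:reach} and its encoding come
from~\cite{BOS23}, where they adapt work of Fraca and
Haddad~\cite{FH15}; we shorten the proof, whose zigzag is that
of~\cite{ATW12}.

Our infinite executions pass through points of the form
$\vec{a} - \vec{d}/t + t\vec{r}$. Bergstr\"a{\ss}er et
al.~\cite{BGLZ24} use such sequences to eliminate Ramsey quantifiers in
linear arithmetic, and~\cite{BOS23} uses points that converge to a
cycle. We need no elimination theorem, because staircases are monotone.

Lemma~\ref{lem:rays} extends a convexity argument given in~\cite{BOS23}
for $\G\neg Z$. Simulating a counter machine by shifting mass between
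control coordinates is due to~\cite{KKSTT17}. Scaling a run into a box
with the help of a clock, and expressing disjunction by nested untils,
are ideas of~\cite{BOS23}. The automata constructed in~\cite{BOS23} are
of independent interest; we neither use nor reprove that construction.

\paragraph*{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:itin}
turns formulas into itineraries. Sections~\ref{sec:p}, \ref{sec:np}
and~\ref{sec:undec} prove the three items of Theorem~\ref{thm:main}, in
this order. Section~\ref{sec:conclusion} closes the paper.

\section{Preliminaries}\label{sec:prelim}

We compare vectors coordinatewise, write $\vec{e}_j$ for the $j$-th unit
vector, and let $\supp(\vec{z}) = \{j : \vec{z}(j) \neq 0\}$. All inputs
are rational.

A \emph{zone} is a set $Z = \{\vec{z} : \mat{A}\vec{z} \leq \vec{b}\}$,
given by its inequalities. Zones are closed and convex. The
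\emph{recession cone} of $Z$ is
$\rec(Z) = \{\vec{r} : \mat{A}\vec{r} \leq \vec{0}\}$. For
$\vec{a} \in Z$, we have $\vec{r} \in \rec(Z)$ iff
$\vec{a} + t\vec{r} \in Z$ for all $t \geq 0$. By the Minkowski--Weyl
theorem, a nonempty zone is the sum of a compact set and of the cone
generated by finitely many vectors of $\rec(Z)$. This theorem and the
polynomial bound for linear programming can be found in~\cite{Sch86}.

\subsection{Constant-rate multi-mode systems}

An \emph{MMS} is a nonempty finite set
$\M = \{\vec{m}_1, \ldots, \vec{m}_n\} \subseteq \Q^d$ of \emph{modes}.
A \emph{schedule} is a finite or infinite sequence of \emph{steps}
$(\alpha, \vec{m})$, each with a duration $\alpha > 0$ and a mode
$\vec{m} \in \M$. An infinite schedule is \emph{non-Zeno} if its
durations have an infinite sum. Let $\vec{p}(\tau) \in \Rnon^n$ list the
time spent in each mode up to time $\tau$, and let $\mat{M}$ be the
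matrix whose columns are the modes. The \emph{execution} of the schedule
from $\vec{x}$ is the continuous path
\begin{equation}\label{eq:exec}
  \sigma(\tau) = \vec{x} + \mat{M}\vec{p}(\tau).
\end{equation}
Unless we call them finite, executions are infinite and non-Zeno, hence
defined for all $\tau \geq 0$. A zone \emph{recurs} in $\sigma$ if
$\sigma$ visits it at arbitrarily late times.

\subsection{A linear temporal logic for MMS}

Formulas are built from zones with $\neg$, $\land$, $\lor$, $\F$, $\G$
and $\U$. We regard the constant \emph{true} as the zone $\R^d$, and
allow it in every fragment. Boolean connectives have their usual
meaning. At time $\tau$ of an execution $\sigma$,
\begin{itemize}
\item $Z$ holds if $\sigma(\tau) \in Z$;
\item $\F\varphi$ holds if $\varphi$ holds at some $\tau' \geq \tau$;
\item $\G\varphi$ holds if $\varphi$ holds at all $\tau' \geq \tau$;
\item $\varphi \U \psi$ holds if, for some $\tau' \geq \tau$, $\psi$
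  holds at $\tau'$ and $\varphi$ holds throughout $[\tau, \tau')$.
\end{itemize}
We write $\sigma \models \varphi$ if $\varphi$ holds at time $0$, and
$\vec{x} \models_\M \varphi$ if $\sigma \models \varphi$ for some
execution $\sigma$ of $\M$ from $\vec{x}$. \emph{Model checking} is the
problem of deciding $\vec{x} \models_\M \varphi$, given $\M$, $\vec{x}$
and $\varphi$.

\section{From \LTL{\F, \G, \land} to itineraries}\label{sec:itin}

An \emph{itinerary} consists of zones $A_0, B_0, \ldots, A_k, B_k$ and a
finite set $\mathcal{C}$ of zones. An execution $\sigma$ \emph{follows}
it if there are times $0 = \tau_0 \leq \cdots \leq \tau_k$ such that
\begin{itemize}
\item $\sigma(\tau_i) \in A_i$ for all $i \leq k$;
\item $\sigma$ stays in $B_i$ on $[\tau_i, \tau_{i+1}]$ for all $i < k$,
  and in $B_k$ on $[\tau_k, \infty)$;
\item every zone of $\mathcal{C}$ recurs in $\sigma$.
\end{itemize}
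The linear formulas of~\cite{BOS23} have the form
\[
  A_0 \land B_0 \U \Big(A_1 \land B_1 \U \big(\cdots
  (A_k \land \G B_k \land \textstyle\bigwedge_{C \in \mathcal{C}} \G\F C)
  \big)\Big)
\]
with $A_{i+1} \subseteq B_i$, so each of them describes an itinerary.

\subsection{From formulas to timings}

Fix $\varphi \in \LTL{\F, \G, \land}$. Its occurrences of $\F$ and $\G$,
together with an extra root, form the \emph{nodes} of a tree under
nesting. Let $\varphi_v$ be the operand of node $v$, or $\varphi$ itself
if $v$ is the root. Then $\varphi_v$ is the conjunction of a zone $Z_v$
(possibly $\R^d$), of $\F\varphi_w$ for each $\F$-child $w$, and of
$\G\varphi_w$ for each $\G$-child $w$. Call a node \emph{persistent} if
it is a $\G$-node or lies below one.

A \emph{timing} of $\sigma$ gives each node $v$ a time $\tau_v$, the
root getting $0$, so that:
\begin{enumerate}
\item[(T1)] $\tau_w \geq \tau_v$ for each $\F$-child $w$ of $v$, and
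  $\tau_w = \tau_v$ for each $\G$-child $w$ of $v$;
\item[(T2)] $\sigma(\tau_v) \in Z_v$, and if $v$ is a $\G$-node, then
  $\sigma$ stays in $Z_v$ from $\tau_v$ on;
\item[(T3)] if $v$ is persistent, then $Z_v$ recurs in $\sigma$.
\end{enumerate}

\begin{lemma}\label{lem:timing}
  We have $\sigma \models \varphi$ iff $\sigma$ has a timing.
\end{lemma}

\begin{IEEEproof}
  $\Rightarrow$) Going down the tree, the semantics provides times
  satisfying (T1) such that $\varphi_v$ holds at $\tau_v$, and also at
  all later times if $v$ is a $\G$-node. This gives (T2). The property
  ``$\varphi_v$ holds at arbitrarily late times'' is true of $\G$-nodes
  and passes from a node to its children. This gives (T3).

  $\Leftarrow$) Going up the tree, we show that $\varphi_v$ holds at
  $\tau_v$ and, if $v$ is persistent, at every $\tau > \tau_v$ with
  $\sigma(\tau) \in Z_v$. Let $\tau$ be any of these times; then $Z_v$
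  holds at $\tau$. If $w$ is a $\G$-child of $v$, then by (T2) and
  induction, $\varphi_w$ holds from $\tau_w = \tau_v$ on. So
  $\G\varphi_w$ holds at $\tau$. Let $w$ be an $\F$-child. If
  $\tau = \tau_v$, then $\tau_w$ is a witness for $\F\varphi_w$.
  Otherwise $v$ and $w$ are persistent, and (T3) provides a visit to
  $Z_w$ after $\max(\tau, \tau_w)$, which is a witness by induction.
\end{IEEEproof}

\subsection{From timings to itineraries}

An \emph{ordering} of $\varphi$ is a list $v_0, \ldots, v_k$ of the root
and the $\F$-nodes in which ancestors come before descendants. Give
$v_i$ the index $i$, and give each $\G$-node the index of its parent.
The itinerary of the ordering is defined by
\begin{align*}
  A_i &= Z_{v_i}, \qquad \mathcal{C} = \{Z_v : v \text{ is persistent}\}, \\
  B_i &= \textstyle\bigcap \{Z_w : w \text{ is a $\G$-node of index at
    most } i\},
\end{align*}
where an empty intersection is $\R^d$. It can be computed in polynomial
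time.

\begin{proposition}\label{prop:itin}
  We have $\sigma \models \varphi$ iff $\sigma$ follows the itinerary of
  some ordering of $\varphi$.
\end{proposition}

\begin{IEEEproof}
  Given a timing, sort the root and the $\F$-nodes by time, breaking
  ties by depth. This is an ordering, and $\sigma$ follows its itinerary
  with $\tau_i = \tau_{v_i}$. Conversely, if $\sigma$ follows the
  itinerary of an ordering, then giving time $\tau_i$ to all nodes of
  index $i$ yields a timing. Now apply Lemma~\ref{lem:timing}.
\end{IEEEproof}

\begin{example}
  The formula $\G\F(Y \land \G Y') \land \F Z$ has two orderings. One of
  them asks for a visit to $Y$, then for a visit to $Z$. From the first
  of these visits on, the execution must remain in $Y'$, and $Y$ must
  recur.
\end{example}

\section{P-complete fragments}\label{sec:p}

All of our upper bounds rest on the following result.

\begin{theorem}\label{thm:itin}
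  Given $\M$, $\vec{x}$ and an itinerary over arbitrary zones, one can
  decide in polynomial time whether some execution from $\vec{x}$
  follows the itinerary.
\end{theorem}

We first derive item~1 of Theorem~\ref{thm:main}, and prove
Theorem~\ref{thm:itin} afterwards. To handle negation, we consider the
\emph{straight} executions $\tau \mapsto \vec{x} + \tau\vec{m}_j$.

\begin{lemma}\label{lem:rays}
  Let $\Op$ be $\F$, $\G$, $\F\G$, $\G\F$ or empty. If all straight
  executions from $\vec{x}$ satisfy $\Op Z$, then so do all executions
  from $\vec{x}$.
\end{lemma}

\begin{IEEEproof}
  The empty case is trivial. By~\eqref{eq:exec}, $\sigma(\tau)$ is a
  convex combination of the points $\vec{x} + \tau\vec{m}_j$. This
  settles $\G$ and $\F\G$. It also settles $\G\F$, since a straight
  execution in which the convex set $Z$ recurs satisfies $\F\G Z$. For
  $\F$, assume $\vec{x} \notin Z$, and pick $\alpha_j > 0$ with
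  $\vec{x} + \alpha_j\vec{m}_j \in Z$. The sum
  $\sum_j \vec{p}(\tau)(j)/\alpha_j$ grows continuously from $0$ to
  $\infty$. When it equals $1$, the point $\sigma(\tau)$ is a convex
  combination of the points $\vec{x} + \alpha_j\vec{m}_j$.
\end{IEEEproof}

\begin{theorem}\label{thm:P}
  Model checking is in P for \LTL{\G, \land}, \LTL{\F, \lor} and
  \LTL{\F, \G, \neg}.
\end{theorem}

\begin{IEEEproof}
  A formula of \LTL{\G, \land} or \LTL{\F, \G} has only one ordering, so
  Proposition~\ref{prop:itin} and Theorem~\ref{thm:itin} apply. A
  formula of \LTL{\F, \lor} is equivalent to a disjunction with one term
  $Z$ or $\F Z$ per atom, and we test each term.

  In \LTL{\F, \G, \neg}, move negations to the front by duality, and use
  the rules $\F\F = \F$, $\G\G = \G$, $\F\G\F = \G\F$ and
  $\G\F\G = \F\G$. This leaves $\Op Z$, which we have just handled, or
  $\neg\Op Z$, with $\Op$ as in Lemma~\ref{lem:rays}. In the latter
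  case, the lemma lets us test the straight executions only. For these,
  it suffices to compute the intervals
  $\{\tau \geq 0 : \vec{x} + \tau\vec{m}_j \in Z\}$.
\end{IEEEproof}

\begin{theorem}\label{thm:Phard}
  Model checking is P-hard for \LTLB{\F} and for \LTLB{\G}.
\end{theorem}

\begin{IEEEproof}
  We use the usual linear program for the P-complete circuit value
  problem~\cite{GHR95}. Give each gate $g$ a variable $y_g \in [0, 1]$.
  Fix the inputs to their values and the output to $1$. For $g = \neg h$,
  require $y_g = 1 - y_h$. For $g = h \land h'$, require
  $y_h + y_{h'} - 1 \leq y_g \leq \min(y_h, y_{h'})$. By induction on
  the gates, this is feasible iff the circuit evaluates to true. With
  slack variables, it reads $\mat{A}\vec{u} = \vec{b}$,
  $\vec{u} \geq \vec{0}$. Moreover, $\mat{A}\vec{u} = \vec{0}$ and
  $\vec{u} \geq \vec{0}$ imply $\vec{u} = \vec{0}$: the rows for
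  $y_g \leq 1$ force $y_g = 0$, and then all slacks vanish.

  With the columns of $\mat{A}$ as modes, the program is feasible iff
  $\vec{0} \models_\M \F\{\vec{b}\}$. Now add the mode $-\vec{b}$. We
  claim that it is feasible iff $\vec{0} \models_\M \G [-1, 1]^d$. A
  solution yields a cycle through $\vec{0}$, which can be scaled into
  the box and repeated forever. Conversely, if $\sigma$ is bounded, then
  an accumulation point $(\vec{u}, s) \geq \vec{0}$ of
  $\vec{p}(\tau)/\tau$ as $\tau \to \infty$ has coordinate sum $1$ and
  satisfies $\mat{A}\vec{u} = s\vec{b}$. Hence $s > 0$, and $\vec{u}/s$
  is a solution.
\end{IEEEproof}

\subsection{A polynomial-time class of constraints}

A \emph{support system} is a finite conjunction of non-strict linear
inequalities and of implications $f > 0 \Rightarrow g > 0$. Here, $f$
and $g$ are affine forms, and $f \geq 0$ and $g \geq 0$ must be among
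the inequalities. Such a system can state that two nonnegative vectors
have the same support.

\begin{lemma}\label{lem:systems}
  Satisfiability of support systems is in P.
\end{lemma}

\begin{IEEEproof}
  Let $P$ be the polyhedron defined by the inequalities. While there is
  an implication whose $g$ vanishes on all of $P$ but whose $f$ does
  not, add the equation $f = 0$ to $P$. No solution is lost, each
  implication is used at most once, and each test is a linear program.
  Reject if $P$ ends up empty. Otherwise, take a point of $P$ and, for
  each $g$ that does not vanish on $P$, a point of $P$ where $g > 0$.
  The average of these points is a solution.
\end{IEEEproof}

\subsection{Expressing safe reachability}

By~\eqref{eq:exec}, we have $\sigma(\tau) \in Z$ iff $\vec{p}(\tau)$
lies in the zone
$\{\vec{p} \in \Rnon^n : \vec{x} + \mat{M}\vec{p} \in Z\}$. Furthermore,
$\vec{p}$ is itself an execution from $\vec{0}$, of the MMS
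$\{\vec{e}_1, \ldots, \vec{e}_n\}$. For the rest of this section, we may
therefore assume that \emph{the modes are the unit vectors,
$\vec{x} = \vec{0}$, and all zones lie in $\Rnon^n$}. We call the
executions \emph{staircases}, and we refer to mode $\vec{e}_j$ as
\emph{direction} $j$.

Write $\vec{p} \reach{Z} \vec{q}$ if a finite, possibly empty, staircase
leads from $\vec{p}$ to $\vec{q}$ within $Z$. Its set of directions is
necessarily $S = \supp(\vec{q} - \vec{p})$. In this situation, we say
that $S$ is \emph{enabled} at $\vec{p}$ and \emph{co-enabled} at
$\vec{q}$. An inequality $\vec{a} \cdot \vec{z} \leq b$ of $Z$ is
\emph{$S$-sensitive} if $\supp(\vec{a})$ meets $S$.

\begin{lemma}\label{lem:short}
  Let $S$ be enabled at $\vec{p}$. Then $S$ can be listed as
  $j_1, \ldots, j_s$ so that, for all small enough $\varepsilon > 0$,
  the staircase
  $(\varepsilon, \vec{e}_{j_1}) (\varepsilon^2, \vec{e}_{j_2}) \cdots
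  (\varepsilon^s, \vec{e}_{j_s})$ from $\vec{p}$ stays in $Z$, and ends
  at a point where all $S$-sensitive inequalities are strict.
\end{lemma}

\begin{IEEEproof}
  Take a staircase showing that $S$ is enabled, and list $S$ in order of
  first use. Consider an inequality $\vec{a} \cdot \vec{z} \leq b$ of
  $Z$. If it is not $S$-sensitive, its left side never changes. If it is
  strict at $\vec{p}$, it remains so for small $\varepsilon$. Otherwise,
  let $i$ be least with $\vec{a}(j_i) \neq 0$. The given staircase keeps
  $\vec{a} \cdot \vec{z} = b$ until it first uses $j_i$, so
  $\vec{a}(j_i) < 0$. On the new staircase, $\vec{a} \cdot \vec{z} - b$
  is zero during the first $i - 1$ steps, and equals
  $\varepsilon^i \vec{a}(j_i) + O(\varepsilon^{i+1}) < 0$ at the end of
  each later step.
\end{IEEEproof}

By reversing time, the same holds for co-enabled sets and staircases
that end at a given point.

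\begin{proposition}\label{prop:reach}
  We have $\vec{p} \reach{Z} \vec{q}$ iff $\vec{p} \leq \vec{q}$ and
  $S = \supp(\vec{q} - \vec{p})$ is enabled at $\vec{p}$ and co-enabled
  at $\vec{q}$.
\end{proposition}

\begin{IEEEproof}
  Only $\Leftarrow$ needs a proof. Lemma~\ref{lem:short} gives
  $\vec{p} \reach{Z} \vec{p}'$ and $\vec{q}' \reach{Z} \vec{q}$, with
  all $S$-sensitive inequalities strict at $\vec{p}'$ and $\vec{q}'$.
  For small $\varepsilon$, the vector $\vec{q}' - \vec{p}'$ is
  nonnegative with support $S$. Go from $\vec{p}'$ to $\vec{q}'$ by
  repeating $N$ times a staircase of displacement
  $(\vec{q}' - \vec{p}')/N$. The $S$-sensitive inequalities hold on a
  neighborhood of the segment $[\vec{p}', \vec{q}']$, which contains
  this path for large $N$. The other inequalities are unaffected.
\end{IEEEproof}

\begin{corollary}\label{cor:reach}
  The relation $\vec{p} \reach{Z} \vec{q}$ is expressed by a support
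  system with auxiliary variables, computable in polynomial time.
\end{corollary}

\begin{IEEEproof}
  Require $\vec{p} \leq \vec{q}$. Introduce points
  $\vec{p} = \vec{z}_0, \vec{z}_1, \ldots, \vec{z}_{n^2}$ of $Z$, where
  $\vec{z}_i - \vec{z}_{i-1}$ is a nonnegative multiple of $\vec{e}_j$
  for $j \equiv i \pmod n$. Require
  $\supp(\vec{z}_{n^2} - \vec{p}) = \supp(\vec{q} - \vec{p})$. Every
  staircase with at most $n$ steps fits this pattern. So, by
  Lemma~\ref{lem:short}, these constraints say that
  $\supp(\vec{q} - \vec{p})$ is enabled at $\vec{p}$. Add the symmetric
  constraints at $\vec{q}$, and apply Proposition~\ref{prop:reach}.
\end{IEEEproof}

\subsection{Expressing $\G Z \land \bigwedge_i \G\F C_i$}

Every coordinate of an infinite staircase is nondecreasing, so the
staircase converges to some $\vec{\ell} \in [0, \infty]^n$. The elapsed
time is the increase of the coordinate sum. Hence, being non-Zeno means
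that $\vec{\ell}$ has an infinite coordinate.

\begin{lemma}\label{lem:limit}
  If a sequence in a zone $C \subseteq \Rnon^n$ converges to
  $\vec{\ell} \in [0, \infty]^n$, then there are $\vec{a} \in C$ and
  $\vec{r} \in \rec(C)$ such that $\vec{a} + t\vec{r} \to \vec{\ell}$ as
  $t \to \infty$.
\end{lemma}

\begin{IEEEproof}
  By Minkowski--Weyl, the $i$-th term can be written as
  $\vec{y}_i + \sum_h \mu_{i,h}\, \vec{g}_h$, where $\vec{y}_i$ lies in
  a fixed compact subset of $C$, $\mu_{i,h} \geq 0$, and the finitely
  many $\vec{g}_h$ lie in $\rec(C) \subseteq \Rnon^n$. Pass to a
  subsequence on which $\vec{y}_i \to \vec{y}$ and
  $\mu_{i,h} \to \mu_h \in [0, \infty]$ for all $h$. Let
  \[
    \vec{a} = \vec{y} + \sum_{\mu_h < \infty} \mu_h\, \vec{g}_h
    \quad\text{and}\quad
    \vec{r} = \sum_{\mu_h = \infty} \vec{g}_h.
  \]
  As each $\vec{g}_h$ is nonnegative, we have $\vec{\ell}(j) = \infty$
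  if $\vec{r}(j) > 0$, and $\vec{\ell}(j) = \vec{a}(j)$ if
  $\vec{r}(j) = 0$.
\end{IEEEproof}

We come to the key step. In the statement below, $\vec{u}$, $\vec{c}_i$
and $\vec{v}$ should be thought of as points on a late part of the
staircase, and $\vec{a}_i + t\vec{r}_i$ as a ray towards its limit.

\begin{proposition}\label{prop:tail}
  Let $C_1, \ldots, C_m \subseteq Z$ be zones, with $m \geq 1$. Some
  staircase from $\vec{p}$ satisfies $\G Z \land \bigwedge_i \G\F C_i$
  iff there exist $\vec{u}$, $\vec{v}$ and, for each $i$, points
  $\vec{c}_i, \vec{a}_i \in C_i$ and a vector $\vec{r}_i \in \rec(C_i)$
  such that:
  \begin{enumerate}
  \item[(a)] $\vec{p} \reach{Z} \vec{u} \reach{Z} \vec{c}_i \reach{Z}
    \vec{v} \leq \vec{a}_i$ for all $i$;
  \item[(b)] the vectors $\vec{c}_i - \vec{u}$, $\vec{v} - \vec{c}_i$
    and $\vec{a}_i + \vec{r}_i - \vec{u}$, for all $i$, have one common
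    support $S$;
  \item[(c)] the $\vec{r}_i$ have one common support, it is nonempty,
    and the $\vec{a}_i$ agree outside of it.
  \end{enumerate}
\end{proposition}

\begin{IEEEproof}
  $\Rightarrow$) Let $\vec{\ell}$ be the limit of the staircase, and let
  $S$ be the set of directions that it uses at arbitrarily late times.
  On the staircase, pick $\vec{u}$ after which only $S$ is used. Then
  pick each $\vec{c}_i \in C_i$ so late that all of $S$ is used between
  $\vec{u}$ and $\vec{c}_i$. Finally, pick $\vec{v}$ so late that all of
  $S$ is used between each $\vec{c}_i$ and $\vec{v}$.

  Since $C_i$ recurs, Lemma~\ref{lem:limit} gives a ray
  $\vec{a}_i + t\vec{r}_i$ in $C_i$ with limit $\vec{\ell}$, whence~(c).
  As $\vec{v} \leq \vec{\ell}$, we can slide $\vec{a}_i$ along its ray
  until $\vec{v} \leq \vec{a}_i$, whence~(a). Now
  $\vec{v} \leq \vec{a}_i + \vec{r}_i \leq \vec{\ell}$, and $\vec{\ell}$
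  equals $\vec{u}$ outside of $S$, whence~(b).

  $\Leftarrow$) By~(c), the rays $\vec{a}_i + t\vec{r}_i$ have a common
  limit $\vec{\ell}$, which has an infinite coordinate. Write
  $\vec{z} \prec \vec{\ell}$ if $\vec{z}$ is strictly smaller than
  $\vec{\ell}$ on $S$ and equal to it elsewhere. By~(a) and~(b), we have
  $\vec{u} \prec \vec{\ell}$ and $\vec{c}_i \prec \vec{\ell}$, and $S$
  is enabled at $\vec{u}$, and both enabled and co-enabled at
  $\vec{c}_i$. For $t \geq 1$, let
  \[
    h_{i,t}(\vec{z}) = \tfrac{1}{t}\vec{z}
      + \big(1 - \tfrac{1}{t}\big)\vec{a}_i + t\vec{r}_i
    \quad\text{and}\quad
    \vec{c}_{i,t} = h_{i,t}(\vec{c}_i).
  \]
  The map $h_{i,t}$ sends $C_i$ into $C_i$ and $Z$ into $Z$. It also
  sends staircases to staircases with the same directions. Thus
  $\vec{c}_{i,t} \in C_i$, and $S$ is enabled and co-enabled at
  $\vec{c}_{i,t}$. Moreover, $\vec{c}_{i,t} \to \vec{\ell}$ as
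  $t \to \infty$. We also have $\vec{c}_{i,t} \prec \vec{\ell}$, because
  in each coordinate where $\vec{\ell}$ is finite, $\vec{c}_{i,t}$
  equals $\frac{1}{t}\vec{c}_i + (1 - \frac{1}{t})\vec{\ell}$.

  Let $\vec{z} \prec \vec{\ell}$ be any point at which $S$ is enabled,
  and let $i$ be arbitrary. For all large $t$, the vector
  $\vec{c}_{i,t} - \vec{z}$ is nonnegative with support $S$. So
  $\vec{z} \reach{Z} \vec{c}_{i,t}$ by Proposition~\ref{prop:reach}, and
  $\vec{c}_{i,t}$ can serve as the next $\vec{z}$. Go from $\vec{p}$ to
  $\vec{u}$, and repeat this move forever, with $i$ cycling through
  $1, \ldots, m$ and $t$ tending to infinity. The resulting staircase
  stays in $Z$, and is non-Zeno since its limit is $\vec{\ell}$. Each
  $C_i$ recurs in it.
\end{IEEEproof}

\subsection{Model checking itineraries}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:itin}]
  The itinerary can be followed iff there are points
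  $\vec{p}_i \in A_i$ with
  \[
    \vec{0} = \vec{p}_0 \reach{B_0} \vec{p}_1 \reach{B_1} \cdots
    \reach{B_{k-1}} \vec{p}_k
  \]
  such that the conditions of Proposition~\ref{prop:tail} can be met for
  $\vec{p} = \vec{p}_k$ and $Z = B_k$. As zones $C_i$, we take $B_k$ and
  all $C \cap B_k$ with $C \in \mathcal{C}$. Scaling up $\vec{r}_1$
  preserves (a)--(c), so we may write (c) as
  \begin{gather*}
    \supp(\vec{r}_i) = \supp(\vec{r}_1), \qquad
    \textstyle\sum_j \vec{r}_1(j) \geq 1, \\
    -\vec{r}_1 \leq \vec{a}_i - \vec{a}_1 \leq \vec{r}_1.
  \end{gather*}
  All vectors whose supports are compared are nonnegative. By
  Corollary~\ref{cor:reach}, the whole condition is thus a support
  system of polynomial size, and Lemma~\ref{lem:systems} applies.
\end{IEEEproof}

\section{NP-complete fragments}\label{sec:np}

The two theorems of this section give item~2 of Theorem~\ref{thm:main}.

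\subsection{Membership}

\begin{theorem}\label{thm:NP}
  Model checking is in NP for \LTL{\F, \G, \land} and for
  \LTL{\F, \land, \lor}.
\end{theorem}

\begin{IEEEproof}
  For the first fragment, guess an ordering and test its itinerary, using
  Proposition~\ref{prop:itin} and Theorem~\ref{thm:itin}. For the
  second, begin by guessing one side of each disjunction. This is
  correct because $\F$ and $\land$ distribute over $\lor$.
\end{IEEEproof}

\subsection{NP-hardness}

\begin{theorem}\label{thm:NPhard}
  Model checking \LTLB{\F, \land} is strongly NP-hard.
\end{theorem}

\begin{IEEEproof}
  Consider a directed graph with $N$ vertices, at least one edge and no
  loops. It is NP-hard to decide whether it has a Hamiltonian path from
  a given vertex $s$~\cite{GJ79}. Use one dimension per vertex, and a
  last one that measures time. Each edge $(u, v)$ gives the mode
  $(\vec{e}_v - \vec{e}_u, 1)$. Let
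  \[
    \vec{x} = (\vec{e}_s, 0) \quad\text{and}\quad
    \varphi = \textstyle\bigwedge_v
    \F\big(\{\vec{e}_v\} \times [0, N - 1]\big).
  \]
  No number in this instance exceeds $N$ in absolute value. Given a
  Hamiltonian path, we satisfy $\varphi$ by spending one time unit on
  each of its edges, and then continuing arbitrarily.

  Conversely, an execution satisfying $\varphi$ visits all points
  $\vec{e}_v$ by time $N - 1$. Consider the $N - 1$ legs between
  consecutive first visits. On a leg from $\vec{e}_u$ to $\vec{e}_v$,
  coordinate $u$ drops by $1$, so edges leaving $u$ are used for at
  least one time unit. Hence each leg lasts exactly one time unit, and
  uses only edges leaving $u$. As coordinate $v$ rises, $(u, v)$ is an
  edge. The order of first visits is therefore a Hamiltonian path from
  $s$.
\end{IEEEproof}

\section{Undecidable fragments}\label{sec:undec}

A \emph{counter machine} has a finite set $Q$ of states, including
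distinct states $q_0$ and $q_f$, and finitely many transitions
$t = (q, J, \vec{\delta}, q')$. Here, $J \subseteq \{1, 2, 3\}$ is the
set of counters tested for zero, and $\vec{\delta} \in \{-1, 0, 1\}^3$
vanishes on $J$. Transition $t$ leads from configuration
$(q, \vec{c}) \in Q \times \N^3$ to $(q', \vec{c} + \vec{\delta})$,
provided that $\vec{c}$ vanishes on $J$ and
$\vec{c} + \vec{\delta} \geq \vec{0}$. Runs start at $(q_0, \vec{0})$,
and the machine \emph{halts} if some run visits $q_f$. Halting is
undecidable, even if only the first two counters are
used~\cite{Min67}.

We modify such a two-counter machine as follows. Make every transition
increment the third counter, called the \emph{clock}. Then add two
transitions without test or effect: a loop on $q_f$, and a transition
from a fresh initial state, now called $q_0$, to the old one. Finally,
split every transition into three by inserting two fresh states, the
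first part keeping the test and the effect. Halting is preserved, and:
\begin{enumerate}
\item[(M1)] Each transition has two distinct endpoints, and no two
  transitions have the same set of endpoints. State $q_0$ occurs in a
  single transition, $t_0 = (q_0, \emptyset, \vec{0}, q_1)$.
\item[(M2)] If the machine halts, then for some $N \geq 1$, it has an
  infinite run that visits $q_f$ with clock $N$, and on which no counter
  exceeds $N$.
\item[(M3)] If it does not halt, then the clock is unbounded on every
  infinite run.
\end{enumerate}

\subsection{From counter machines to MMS}

We use one dimension per state and one per counter. A configuration
$(q, \vec{c})$ will be represented by $\lambda(\vec{e}_q, \vec{c})$, for
a scale $\lambda$ that the execution chooses at the start. Let
$\vec{x} = (\vec{e}_{q_0}, \vec{0})$. The MMS $\M$ has the mode
$\vec{s} = (-\vec{e}_{q_0}, \vec{0})$, which sets the scale, and the
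mode $\vec{m}_t = (\vec{e}_{q'} - \vec{e}_q, \vec{\delta})$ for each
transition $t = (q, J, \vec{\delta}, q')$. The zones are the following
faces of the unit cube $[0, 1]^{|Q| + 3}$:
\begin{itemize}
\item in $Z_t$, the counters of $J$ and all states other than $q$ and
  $q'$ are zero;
\item in $H$, all states other than $q_f$ are zero, and the clock
  is~$1$.
\end{itemize}
Let $D = \bigvee_t Z_t$. We identify $D$ with the union of these zones.

\begin{proposition}\label{prop:sim}
  The following are equivalent: the machine halts;
  $\vec{x} \models_\M \G D$; and $\vec{x} \models_\M D \U H$.
\end{proposition}

\begin{IEEEproof}
  Suppose that the machine halts. Take the run given by (M2), and let
  $\lambda = 1/N$. Use $\vec{s}$ for time $1 - \lambda$ (if positive),
  which stays in $Z_{t_0}$. Then use $\vec{m}_t$ for time $\lambda$, for
  each transition $t$ of the run in turn. Such a step has both ends in
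  $Z_t$, so it stays in $Z_t$. The execution is non-Zeno, remains in $D$
  and visits $H$. Thus it satisfies both formulas.

  For the converse, consider a finite or infinite execution from
  $\vec{x}$ that remains in $D$. We first observe:
  \begin{equation}
    \text{a step with mode $\vec{m}_t$ lies entirely in $Z_t$.}
    \tag{$*$}
  \end{equation}
  Indeed, in the interior of the step, the coordinates $q$ and $q'$ of
  $t$ are both positive, since they are nonnegative throughout and
  strictly monotone. By (M1), $Z_t$ is the only zone of $D$ with such
  points. The ends of the step follow because $Z_t$ is closed.

  While coordinate $q_0$ is positive, ($*$) and (M1) allow only
  $\vec{s}$ and $\vec{m}_{t_0}$. So the counters remain zero until time
  $1$, when the execution is at $\lambda(\vec{e}_{q_1}, \vec{0})$ for
  some $\lambda \in [0, 1]$. No mode increases $q_0$, so $\vec{s}$ is
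  never used again. If $\lambda = 0$, the execution cannot continue, as
  every mode decreases some state coordinate.

  Let $\lambda > 0$, and suppose that the execution is at
  $\lambda(\vec{e}_q, \vec{c})$ for a configuration $(q, \vec{c})$. Its
  next mode can decrease no state but $q$, so it is $\vec{m}_t$ for some
  $t = (q, J, \vec{\delta}, q')$. By ($*$), $\vec{c}$ vanishes on $J$.
  As long as $q$ and $q'$ are both positive, ($*$) and (M1) forbid every
  other mode. After time $\lambda$, the execution is thus at
  $\lambda(\vec{e}_{q'}, \vec{c} + \vec{\delta})$, and
  $\vec{c} + \vec{\delta} \geq \vec{0}$. Hence the execution traces a
  run of the machine, at one transition per $\lambda$ time units.

  If $\vec{x} \models_\M \G D$, then $\lambda > 0$ and we obtain an
  infinite run whose clock never exceeds $1/\lambda$. The machine halts
  by (M3). If $\vec{x} \models_\M D \U H$, then, as $D$ is closed and
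  contains $\vec{x}$, some finite execution within $D$ ends in $H$. Its
  clock is positive, so it has passed time $1$ with $\lambda > 0$. At
  its end, no state but $q_f$ is positive, so it is not in the middle of
  a transition, and the traced run is in $q_f$.
\end{IEEEproof}

\subsection{Undecidability}

It remains to remove the disjunction from $D \U H$. Given zones
$Z_1, \ldots, Z_k$, define
\[
  W_0(\psi) = \psi \quad\text{and}\quad
  W_i(\psi) = W_{i-1}(Z_i) \U W_{i-1}(\psi).
\]

\begin{lemma}\label{lem:until}
  Let $D_i = Z_1 \cup \cdots \cup Z_i$. For every formula $\psi$, the
  formula $W_i(\psi)$ is equivalent to $D_i \U \psi$.
\end{lemma}

\begin{IEEEproof}
  This is clear for $i = 0$, where $D_0 = \emptyset$. For $i > 0$, by
  induction, $W_i(\psi)$ is equivalent to
  \[
    (D_{i-1} \U Z_i) \U (D_{i-1} \U \psi).
  \]
  Since $D_{i-1} \U Z_i$ implies $D_i$, this implies $D_i \U \psi$.
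  Conversely, let $\psi$ hold at $\tau'$, and let $\sigma$ stay in $D_i$
  on $[\tau, \tau')$. Let $\tau''$ be the last time in $[\tau, \tau']$
  at which $\sigma$ is in the closed set $Z_i$, or $\tau$ if there is
  none. From any time in $[\tau, \tau'')$, the execution stays in
  $D_{i-1}$ until its first visit to $Z_i$. So $D_{i-1} \U Z_i$ holds on
  $[\tau, \tau'')$. The execution is in $D_{i-1}$ on $(\tau'', \tau')$,
  hence on $[\tau'', \tau')$ by closedness. So $D_{i-1} \U \psi$ holds
  at $\tau''$.
\end{IEEEproof}

\begin{theorem}\label{thm:undec}
  Model checking \LTLB{X} is undecidable for every $X$ in item~3 of
  Theorem~\ref{thm:main}.
\end{theorem}

\begin{IEEEproof}
  Proposition~\ref{prop:sim} settles \LTLB{\G, \lor}. Together with
  Lemma~\ref{lem:until}, it also settles \LTLB{\U}. If $X$ contains
  $\neg$, one of $\land$ and $\lor$, and one of $\F$ and $\G$, then it
  expresses $\G$ and $\lor$ by duality. Any set $X$ not covered so far
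  is a subset of $\{\F, \G, \neg\}$, $\{\F, \G, \land\}$ or
  $\{\F, \land, \lor\}$, and so it falls under item~1 or item~2.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

The classification of~\cite{BOS23} follows from witness times on the
syntax tree, one description of the limits of staircases, and three
direct reductions. None of the upper bounds depends on zones being
bounded. In particular, taking $\Rnon^d$ as the safety zone, it can be
decided in polynomial time whether a continuous vector addition system
has a non-Zeno run in which finitely many given polyhedra all recur.

Two other directions raised in~\cite{BOS23} are not addressed here,
namely timed temporal operators and the optimization of schedules. Time
and linear costs are linear functions on staircases, so staircases may
be a convenient setting for both.

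\begin{thebibliography}{99}

\bibitem{ATW12}
R.~Alur, A.~Trivedi, and D.~Wojtczak, ``Optimal scheduling for
constant-rate multi-mode systems,'' in \emph{Proc. HSCC}, 2012.

\bibitem{KKSTT17}
S.~N. Krishna, A.~Kumar, F.~Somenzi, B.~Touri, and A.~Trivedi, ``The
reach-avoid problem for constant-rate multi-mode systems,'' in
\emph{Proc. ATVA}, 2017. arXiv:1707.04151.

\bibitem{BOS23}
M.~Blondin, P.~Offtermatt, and A.~Sansfa\c{c}on-Buchanan, ``Verifying
linear temporal specifications of constant-rate multi-mode systems,'' in
\emph{Proc. LICS}, 2023. arXiv:2304.13816.

\bibitem{SC85}
A.~P. Sistla and E.~M. Clarke, ``The complexity of propositional linear
temporal logics,'' \emph{J. ACM}, vol.~32, no.~3, 1985.

\bibitem{KMT14}
S.~N. Krishna, U.~Mathur, and A.~Trivedi, ``Weak singular hybrid
automata,'' in \emph{Proc. FORMATS}, 2014. arXiv:1311.3826.

\bibitem{BH17}
M.~Blondin and C.~Haase, ``Logics for continuous reachability in Petri
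nets and vector addition systems with states,'' in \emph{Proc. LICS},
2017.

\bibitem{FH15}
E.~Fraca and S.~Haddad, ``Complexity analysis of continuous Petri
nets,'' \emph{Fundam. Inform.}, vol.~137, no.~1, 2015.

\bibitem{BGLZ24}
P.~Bergstr\"a{\ss}er, M.~Ganardi, A.~W. Lin, and G.~Zetzsche, ``Ramsey
quantifiers in linear arithmetics,'' \emph{Proc. ACM Program. Lang.},
vol.~8 (POPL), 2024. arXiv:2311.04031.

\bibitem{Sch86}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley,
1986.

\bibitem{GHR95}
R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo, \emph{Limits to Parallel
Computation: P-Completeness Theory}. Oxford University Press, 1995.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson, \emph{Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem{Min67}
M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\end{thebibliography}

\end{document}
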